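\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\spg}{\mathfrak{sp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{The Johnson Filtration, Normal Ordering of Trees,\\
and a Linear Bound for the Stopping Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M(d)$ be the $d$-th term of the Johnson filtration of a surface of genus $g$ with
one boundary component, and let $J$ be the associated graded Lie algebra over $\Q$.
It is shown that, for $g\ge 8d+4$, the abelianization of $J_{\ge d}$ vanishes in all
degrees above $4d$. The best earlier bound was quadratic in $d$, and the new one is
optimal up to a factor of two. It follows that the Torelli group acts on
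$H_1(\M(d);\Q)$ with nilpotency index linear in $d$, and that the first Betti number of
$\M(d)$ is $(2g)^{2d+1}/\bigl(2d(2d+1)\bigr)+O(g^{2d})$ as $g\to\infty$. A similar bound
holds for the quotient of $J$ by any outer commutator word.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Jo}, D.~Johnson constructed an abelian quotient of the Torelli group $\I$ from
its action on a nilpotent quotient of the surface group $\pi$. The construction can be
repeated at every depth. Let the surface have genus $g$ and one boundary component, and
let $\M(d)$ be the group of mapping classes acting trivially on $\pi/\Gamma_{d+1}\pi$,
so that $\M(1)=\I$. The spaces $J(k)=(\M(k)/\M(k+1))\otimes\Q$ form a graded Lie algebra
$J$, on which the symplectic group acts.

A basic problem is to find the rational abelianization of $\M(d)$. Two sources of classes
have long been known, both due to Morita. One is the abelian quotient $\M(d)/\M(2d)$
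\cite{M2}, which carries the layers $J(d),\dots,J(2d-1)$. The other is the core
$d_{CM}$ of the Casson invariant \cite{M1}. For $d=2$ and large genus these account for
everything, by \cite{DHP}, \cite{MSS} and \cite{FM}. Morita, Sakasai and Suzuki asked,
for closed surfaces, whether this remains so at higher depth \cite[Problem 7.6]{MSS}.
Ershov and He \cite{EH} proved that $H_1(\M(d);\Q)$ is finite dimensional, with a
nilpotent action of $\I$, once $g$ is large compared with $d$. Finite generation of
$\M(d)$ itself followed in \cite{CEP}.

Recently Kosuge \cite{Ko} showed that further layers do occur. They are the spaces
\[
Q_{d,k}=J(k)\Big/\sum_{a+b=k,\ a,b\ge d}[J(a),J(b)],\qquad k\ge d .
\]
The first $k\ge 2d$ with $Q_{d,k}=0$ is called the \emph{stopping degree} $s(d)$, and no
layer occurs from there on. Kosuge proved, for $d\ge3$ and $g$ at least of order $d^2$,
that
\begin{equation}\label{old}
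2d+1\ \le\ s(d)\ \le\ d^2+2d-1 ,
\end{equation}
and found with the help of a computer that $s(3)=8$, $s(4)=11$ and $s(5)=13$ in large
genus. The order of growth of $s(d)$ was left undetermined. The purpose of this paper is
to show that it is linear.

We obtain this from a statement about arbitrary commutator words. Let $w$ be a bracketing
of $m$ distinct variables. For a Lie algebra $L$, define the ideal $w(L)$ by $w(L)=L$ if
$m=1$, and by $w(L)=[w_1(L),w_2(L)]$ if $w=[w_1,w_2]$. Write $V_\lambda$ for the
irreducible symplectic representation with highest weight the partition $\lambda$, and
$|\lambda|$ for its number of boxes. The Lie algebras \emph{of Torelli type}, which
include $J$, are defined in section 2.

\begin{theorem}\label{A}
Let $L$ be of Torelli type, let $w$ be a bracketing of $m$ variables, and suppose
$g\ge 4m+4$.

(i) $w(L)$ contains $L(k)$ for every $k>2m$.

(ii) If $V_\lambda$ occurs in the degree $k$ part of $L/w(L)$, then $k+|\lambda|\le 2m$.
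\end{theorem}

\noindent{\bf Remark.} The ideal $w(J)$ is zero in degrees below $m$. So the nilpotency
class of $J/w(J)$ lies between $m-1$ and $2m$, whatever the shape of $w$. For example, the
largest quotient of $J$ of derived length at most $r$ has class between $2^r-1$ and
$2^{r+1}$, provided $g\ge 2^{r+2}+4$.

\medskip
The word $w=[\gamma_d,\gamma_d]$, where $\gamma_d$ is the left-normed bracket of length
$d$, has $m=2d$ and leads to the following result.

\begin{theorem}\label{B}
Let $d\ge3$ and $g\ge 8d+4$.

(i) $2d+1\le s(d)\le 4d+1$. If $V_\lambda$ occurs in $Q_{d,k}$, then $k+|\lambda|\le4d$.

(ii) For every $N\ge 4d+1$, the projection induces an isomorphism
\[
H_1(\M(d)/\M(N);\Q)\longrightarrow H_1(\M(d)/\M(4d+1);\Q).
\]

(iii) For all $\varphi_1,\dots,\varphi_{3d+2}\in\I$, the product
$(\varphi_1-1)\cdots(\varphi_{3d+2}-1)$ annihilates $H_1(\M(d);\Q)$.

(iv) If $g\ge 3(d^2+2d-1)$, then $d_{CM}$ and the projection induce an isomorphism
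\[
H_1(\M(d);\Q)\cong\Q\oplus H_1(\M(d)/\M(4d+1);\Q).
\]
For fixed $d$ and $g\to\infty$, the kernel of $H_1(\M(d);\Q)\to(\M(d)/\M(2d))\otimes\Q$
has dimension $O(g^{2d})$, and
\[
b_1(\M(d))=\frac{(2g)^{2d+1}}{2d\,(2d+1)}+O(g^{2d}).
\]
\end{theorem}

The lower bound in (i) is Kosuge's. Part (iv) says that Morita's quotient, although it
misses some classes, captures all but a fraction $O(1/g)$ of the homology. We do not
determine the exact value of $s(d)$, and we prove nothing for $g$ small compared with $d$.

Let us describe the proof. An iterated bracket of $k$ elements of degree one is recorded by
a graph with $k$ ordered trivalent vertices. Read in that order, each vertex either splits
a loose end in two or reduces the number of loose ends. The IHX relation allows all the
splitting vertices to be moved to the front. A count of loose ends then shows that they
make up about half of the graph, or more. They form a tree, and a tree can be rewritten so
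as to be cut wherever one likes. The reordering is modelled on the familiar normal form for
Lie bialgebras, in which all cobrackets precede all brackets (see \cite{En}).

Section 2 fixes the notation, and section 3 contains the proof of Theorem \ref{A}. In
section 4 we state the results of \cite{Ko} that are needed to pass to the groups, and in
section 5 we prove Theorem \ref{B}.

\section{The Lie Algebra $J$.}

Let $H$ be the first rational homology of the surface, with intersection form $\omega$ and
symplectic basis $a_1,b_1,\dots,a_g,b_g$. We call the basis vectors \emph{letters}. The
letters $a_i$ and $b_i$ are \emph{dual}, and both have \emph{index} $i$. Their weights under
$\spg=\spg(H)$ are $\epsilon_i$ and $-\epsilon_i$. The \emph{norm} of a weight
$\sum c_i\epsilon_i$ is $\sum|c_i|$. In particular the highest weight of $V_\lambda$ has
norm $|\lambda|$.

Let $\h(k)$ be the space of unitrivalent trees with $k$ trivalent vertices and leaves
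labelled by $H$, modulo multilinearity, AS and IHX. The bracket of two trees is the sum over
all ways of gluing a leaf of the first to a leaf of the second, with coefficient $\omega$ of
the two labels. This is the diagrammatic form of the Lie algebra of symplectic derivations
(see \cite{GL}, \cite{HP}), and $\h(1)=\Lambda^3H$. A \emph{tripod} is a wedge product of
three letters.

We rely on three facts.

\medskip
1) For $g\ge3$, the Johnson homomorphisms identify $J$ with the subalgebra of $\h$ generated
by $\h(1)$ \cite{Ha}.

\medskip
2) The following two relations hold in $\h$. If the tripods $x$ and $y$ have no index in
common, then
\begin{equation}\label{R1}
[x,y]=0 .
\end{equation}
If $p,q,r,s,a_i$ are letters with five distinct indices, put
$I(p,q;r,s)=[\,p\wedge q\wedge a_i,\ b_i\wedge r\wedge s\,]$. This is a single tree with two
trivalent vertices, and the IHX relation reads
\begin{equation}\label{R2}
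I(p,q;r,s)+I(q,r;p,s)+I(r,p;q,s)=0 .
\end{equation}
Thus the bracket belonging to one way of dividing $p,q,r,s$ into two pairs is a signed sum
of brackets belonging to the other two ways.

\medskip
3) The space $\h(k)$ is the kernel of the bracket from $H\otimes\mathrm{Lie}_{k+1}(H)$ onto
$\mathrm{Lie}_{k+2}(H)$. By Witt's formula, for fixed $k\geq 1$,
\[
\dim\h(k)=\frac{(2g)^{k+2}}{(k+1)(k+2)}+O(g^{k+1}).
\]

\medskip
We say that a graded Lie algebra $L=\bigoplus_{k\ge1}L(k)$ is \emph{of Torelli type} if it
is the quotient of the free Lie algebra on $\Lambda^3H$ by a graded $\spg$-invariant ideal,
and (\ref{R1}) and (\ref{R2}) hold in $L$. By 1) and 2), $J$ is of Torelli type. So is each
of its graded equivariant quotients, for instance the corresponding Lie algebra of the
closed surface. For such an $L$, the ideals $w(L)$ are graded and $\spg$-invariant, and
$\gamma_d(L)=L_{\ge d}$.

A \emph{word} of length $k$ is a sequence $X=(x_1,\dots,x_k)$ of ordered triples of letters.
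We use $x_j$ also for the corresponding tripod in $L(1)$, and we set
\[
\beta(X)=[x_k,[x_{k-1},\dots,[x_2,x_1]\dots]]\in L(k).
\]
The words are a basis of $H^{\otimes3k}$ consisting of weight vectors, and $\beta$ is an
equivariant surjection of $H^{\otimes3k}$ onto $L(k)$.

A word is \emph{simple} if no letter occurs in it twice. A simple word has a graph. Its
vertices are $x_1,\dots,x_k$, and each pair of dual letters in the word is an edge. The edge
is a \emph{loop} if both letters lie in the same triple. A letter whose dual is absent is a
\emph{leg}. The number of legs is the norm of the weight of the word.

By (\ref{R1}), $\beta(X)=0$ unless each $x_j$ with $j\ge2$ is joined to an earlier vertex.
A simple word satisfying this condition is \emph{admissible}. In an admissible word, each
vertex $x_j$ with $j\ge2$ is of one of four kinds. The table records how it changes the
number of legs, in passing from $(x_1,\dots,x_{j-1})$ to $(x_1,\dots,x_j)$.
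\[
\begin{array}{l|c|c|c}
\text{kind}&\text{edges to earlier vertices}&\text{loop at }x_j&\text{change in legs}\\ \hline
\text{split}&1&\text{no}&+1\\
\text{cap}&1&\text{yes}&-1\\
\text{merge}&2&\text{no}&-1\\
\text{sink}&3&\text{no}&-3
\end{array}
\]
Caps, merges and sinks are called \emph{closing} vertices. The kind of $x_j$ depends only on
$x_j$ and on the set of letters occurring before it. A \emph{tree word} is an admissible word
in which $x_1$ has no loop and all other vertices are splits. Its graph is a tree, and it has
$t+2$ legs if its length is $t$.

\section{Proof of Theorem 1.}

We treat tree words first, then simple words, and finally arbitrary words. Throughout, $L$ is
of Torelli type.

\subsection{Tree Words}

\begin{lemma}\label{tree}
If $w$ is a bracketing of $m$ variables and $X$ is a tree word of length $t\ge m$, then
$\beta(X)\in w(L)$.
\end{lemma}

\begin{proof}
We make two observations.

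(a) \emph{Removing an edge divides $X$ into two trees, and
$\beta(X)=\pm[\beta(X_1),\beta(X_2)]$ for tree words $X_1,X_2$ on these two trees.}
We use induction on $t$. The last vertex $x_t$ has exactly one neighbour. If the removed edge
is the one at $x_t$, the claim is the definition of $\beta$. Otherwise, by induction,
$\beta(X)=\pm[x_t,[\beta(X_1'),\beta(X_2')]]$, where we may suppose that the neighbour of
$x_t$ lies in $X_1'$. Then $x_t$ commutes with $\beta(X_2')$ by (\ref{R1}). Hence
$\beta(X)=\pm[[x_t,\beta(X_1')],\beta(X_2')]$, as required.

(b) \emph{For any edge of $X$, one has $\beta(X)=\pm\beta(X')\pm\beta(X'')$, where $X'$ and
$X''$ are tree words obtained by dividing the four other letters at the ends of that edge
into pairs in the two other ways.}
Let the edge join $x_j$ to $x_l$, with $j<l$. The only earlier neighbour of $x_l$ is $x_j$. So
$x_l$ commutes with the vertices in between, and we may suppose that $l=j+1$. The four other
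letters have distinct indices, since the graph is a tree. If $j=1$, apply (\ref{R2}) to
$[x_2,x_1]$. If $j>1$, put $Z=\beta(x_1,\dots,x_{j-1})$. Then $[x_{j+1},Z]=0$, so that
\[
[x_{j+1},[x_j,Z]]=[[x_{j+1},x_j],Z].
\]
By (\ref{R2}), this is a sum of two terms $\pm[[y',y],Z]$. In each term, just one of the two
new tripods, say $y$, contains the letter that joined $x_j$ to an earlier vertex. Then
$[y',Z]=0$, and $[[y',y],Z]=[y',[y,Z]]$. Both $y$ and $y'$ are splits, and so are all the later
vertices. This proves (b).

Now choose two legs of $X$, and consider the path between them. If some vertex is not on this
path, apply (b) to an edge joining a vertex on the path to a vertex off it. In both resulting
words the path contains one more vertex. Repeating this, we express $\beta(X)$ through tree
words all of whose vertices lie on the path.

We finish by induction on $m$, the case $m=1$ being trivial. Let $w=[w_1,w_2]$, where $w_i$ has
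$m_i$ variables. A path with $t\ge m_1+m_2$ vertices can be cut into two paths having at least
$m_1$ and at least $m_2$ vertices. By (a) and the inductive hypothesis, its bracket lies in
$[w_1(L),w_2(L)]=w(L)$.
\end{proof}

\subsection{Normal Ordering of Simple Words}

\begin{lemma}\label{order}
Let $X$ be a simple word of length $k$ with $n$ legs, where $k+n\ge3$. Then $\beta(X)$ is a
linear combination of elements
\[
[y_k,\dots,[y_{t+1},\beta(Y)]\dots],
\]
where the $y_j$ are tripods and $Y$ is a tree word whose length $t$ satisfies
\begin{equation}\label{count}
2t\ \ge\ k+n-2 .
\end{equation}
\end{lemma}

\begin{proof}
We may suppose that $X$ is admissible. We may also suppose that $x_1$ has no loop. Indeed, if
it has one, then $k\ge2$, because otherwise $k=n=1$. The vertex $x_2$ then has no loop, because
otherwise admissibility forces $k=2$ and $n=0$. So we can exchange $x_1$ and $x_2$ at the cost
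of a sign.

An \emph{inversion} is a pair of positions $2\le j<l$ such that $x_j$ is closing and $x_l$ is a
split. We claim that, if there is an inversion, then $\beta(X)$ is a linear combination of
brackets of admissible words with the same letters, the same first vertex, and one inversion
fewer. Choose $j$ such that $x_j$ is closing and $x_{j+1}$ is a split. There are two cases.

Suppose that $x_{j+1}$ is not joined to $x_j$. Then the two tripods commute by (\ref{R1}), and
we exchange them. No vertex changes its kind.

Suppose that $x_{j+1}$ is joined to $x_j$. Caps and sinks have no letter available for this, so
$x_j$ is a merge. Let $p,q$ be the letters joining $x_j$ to earlier vertices. Let $r,s$ be the
letters of $x_{j+1}$ other than the one joining it to $x_j$. Since $x_{j+1}$ is a split, the
duals of $r$ and $s$ do not occur in $x_1,\dots,x_{j+1}$. Hence $p,q,r,s$ and the connecting
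edge have five distinct indices. With $Z=\beta(x_1,\dots,x_{j-1})$, we have $[x_{j+1},Z]=0$, and
so again
\[
[x_{j+1},[x_j,Z]]=[[x_{j+1},x_j],Z].
\]
By (\ref{R2}), $[x_{j+1},x_j]$ is a sum of two terms $\pm[y',y]$. In each of them, $y$ contains
$p$, $y'$ contains $q$, and $y$ and $y'$ are joined by an edge. Now expand
\begin{equation}\label{swap}
[[y',y],Z]=[y',[y,Z]]-[y,[y',Z]] .
\end{equation}
Consider either term on the right. The vertex in position $j$ is joined to an earlier vertex by
just one of $p$ and $q$, and has no loop. It is therefore a split. The vertex in position $j+1$
is joined to an earlier vertex by the other of $p$ and $q$, and also to the vertex in position
$j$. It is therefore a merge. The six letters in these two positions have only been
redistributed, so the later vertices keep their kinds. This proves the claim.

We are thus reduced to words without inversions. Such a word consists of a tree word $Y$, of
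length $t$ say, followed by $k-t$ closing vertices. The word $Y$ has $t+2$ legs, and each closing
vertex lowers the number of legs by at least one. The number of legs of the whole word has not
changed, since its letters have not. Hence $n\le(t+2)-(k-t)$, which is (\ref{count}).
\end{proof}

\subsection{Arbitrary Words}

\begin{lemma}\label{generic}
Let $g\ge2k+2$ and $n\ge0$. Let $S\subset L(k)$ be the $\spg$-submodule generated by the brackets
of the simple words with at least $n$ legs. Then $S$ contains $\beta(X)$ for every word $X$ of
length $k$ whose weight has norm at least $n$.
\end{lemma}

\begin{proof}
We use downward induction on the number of distinct letters in $X$. There is nothing to prove if
$X$ is simple or if $\beta(X)=0$. So we may assume, by (\ref{R1}), that every triple after the
first shares an index with an earlier one. Then $X$ involves at most $3+2(k-1)=2k+1$ indices, and
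some index $j$ is unused.

Suppose that the letter $a_i$ is repeated. (For a repeated $b_i$, exchange the roles of $a$ and
$b$ in what follows.) Let $X'$ be obtained by changing one occurrence of $a_i$ to $a_j$. Let
$E\in\spg$ send $a_j$ to $a_i$, send $b_i$ to $-b_j$, and kill the other letters. Then, in
$H^{\otimes3k}$,
\[
X=EX'+\sum X'' ,
\]
where $X''$ runs over the words obtained from $X'$ by changing one occurrence of $b_i$ to $b_j$.

The word $X'$ has one more distinct letter than $X$, and each $X''$ has at least as many as $X'$.
Each $X''$ has the same weight as $X$. The weight of $X'$ is that of $X$ plus
$\epsilon_j-\epsilon_i$. Its norm is not smaller, because $j$ was unused. By induction,
$\beta(X')$ and all the $\beta(X'')$ lie in $S$. Hence so does $\beta(X)$.
\end{proof}

We can now prove the theorem. Let $k\le2m+1$, so that $g\ge4m+4\ge2k+2$, and let $n\ge0$ satisfy
$k+n\ge2m+1$. For a simple word of length $k$ with at least $n$ legs, (\ref{count}) gives
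$2t\ge2m-1$, that is, $t\ge m$. By Lemmas \ref{tree} and \ref{order}, the bracket of such a word
lies in the ideal $w(L)$. This ideal is $\spg$-invariant. By Lemma \ref{generic}, it therefore
contains every weight vector of $L(k)$ whose weight has norm at least $n$.

Taking $k=2m+1$ and $n=0$ gives $L(2m+1)\subset w(L)$. Since $L$ is generated in degree one, this
proves (i). For (ii), we may now assume that $k\le2m$. A highest weight vector of a copy of
$V_\lambda$ in the quotient lifts to a weight vector of $L(k)$ of norm $|\lambda|$. If
$k+|\lambda|\ge2m+1$, we take $n=|\lambda|$ and find that the lift lies in $w(L)$, which is a
contradiction. \qed

\section{Review of the Homology of $\M(d)$.}

The homomorphism $d_{CM}$ is defined on $\M(2)$ and is invariant under conjugation \cite{M1}. We
denote the induced map $H_1(\M(d);\Q)\to\Q$ by the same symbol. The following three results of
Kosuge hold for $d\ge3$.

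\medskip
1) \cite[Corollary 5.3]{Ko} If $g\ge4$, then $Q_{d,2d}\neq0$.

\medskip
2) \cite[Theorem D]{Ko} Let $g\ge8d-4$ and $\q=J/J_{\ge d}$. Let $C$ be the graded $\q$-module
\[
C=\mathrm{Coker}\bigl(U(\q)\otimes\Lambda^3\q\longrightarrow U(\q)\otimes(\Lambda^2\q)_{\ge d}\bigr),
\]
where the map is the Chevalley--Eilenberg differential, followed by projection to the exterior
factors of total degree at least $d$. Then the kernel of $d_{CM}$ on $H_1(\M(d);\Q)$ is isomorphic
to $C$ as a $\Q[\I]$-module. Here each $\varphi\in\I$ acts on $C$ as the exponential of a certain
element of $\q$.

\medskip
3) \cite[Theorem E]{Ko} Let $K=d^2+2d-1$ and $g\ge3K$. Then $d_{CM}$ and the projection induce an
isomorphism
\[
H_1(\M(d);\Q)\cong\Q\oplus H_1(\M(d)/\M(K);\Q).
\]
The second summand has a filtration with graded pieces $Q_{d,k}$, for $d\le k<K$.

\medskip
Note that $Q_{d,k}=J(k)$ for $d\le k<2d$. None of these three results was used in section 3.

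\section{Proof of Theorem 2.}

In this section $w=[\gamma_d,\gamma_d]$. Thus $m=2d$, the hypothesis $g\ge8d+4$ is that of
Theorem \ref{A}, and $w(L)=[L_{\ge d},L_{\ge d}]$ for every $L$ of Torelli type.

\subsection{The Stopping Degree}

For $k\ge d$, the degree $k$ part of $J/w(J)$ is $Q_{d,k}$. So (i) follows from Theorem \ref{A}
and from 1) of section 4.

For $k\ge d$, the sequence
\[
J(k)\longrightarrow H_1(\M(d)/\M(k+1);\Q)\longrightarrow H_1(\M(d)/\M(k);\Q)\longrightarrow0
\]
is exact. The bracket of $J$ is induced by the group commutator. Hence the first map kills
$[J(a),J(b)]$ for $a,b\ge d$, and factors through $Q_{d,k}$. It is therefore zero for $k\ge4d+1$,
which proves (ii).

\subsection{The Action of the Torelli Group}

Let $\q$ and $C$ be as in 2) of section 4. For $x,y\in\q$, let $c(x,y)\in C$ be the class of
$1\otimes(x\wedge y)_{\ge d}$. The relations defining $C$ say exactly that $c$ is a $2$-cocycle.
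Let $L=\q\oplus C$ be the corresponding extension of $\q$ by the abelian ideal $C$. It is a graded
Lie algebra with an action of $\spg$.

In degrees below $d$, the algebra $L$ agrees with $J$. Since $d\ge3$, the relations (\ref{R1}) and
(\ref{R2}) hold in $L$. The module $C$ is generated by the elements $c(x,y)$ with $x,y$ homogeneous
of total degree at least $d$, and these are brackets in $L$. So $L$ is generated in degree one, and
is of Torelli type.

Now $L_{\ge d}=C$ is abelian, so $w(L)=0$. By Theorem \ref{A}, $C$ is concentrated in degrees
$d,\dots,4d$. For $\varphi\in\I$, the operator $\varphi-1$ on $C$ is a sum of operators of positive
degree. Hence any product of $3d+1$ such operators is zero on $C$. Finally, $\varphi-1$ maps
$H_1(\M(d);\Q)$ into the kernel of $d_{CM}$, by invariance under conjugation. This proves (iii).

\subsection{The First Betti Number}

For $d\ge3$ we have $K>4d+1$. So the isomorphism in (iv) follows from (ii) and from 3) of section 4.
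The same results give, for $g\ge3K$,
\begin{equation}\label{betti}
b_1(\M(d))=\sum_{k=d}^{2d-1}\dim J(k)\ +\ 1\ +\ \sum_{k=2d}^{4d}\dim Q_{d,k}.
\end{equation}
The first sum is the dimension of $(\M(d)/\M(2d))\otimes\Q$. The remaining terms are the dimension
of the kernel in (iv).

Let $2d\le k\le4d$. The module $Q_{d,k}$ is a quotient of $H^{\otimes3k}$, so the number of its
irreducible summands is bounded independently of $g$. By (i), each summand $V_\lambda$ has
$|\lambda|\le4d-k\le2d$, and hence has dimension at most $(2g)^{2d}$. The kernel therefore has
dimension $O(g^{2d})$.

It remains to estimate $\dim J(k)$ for fixed $k$. The space $\h(k)$ is spanned by trees labelled by
letters. All but $O(g^{k+1})$ of these have $k+2$ distinct indices. If $g\ge2k+1$, we may cut the
$k-1$ internal edges of such a tree, and label each cut by a pair of dual letters with a new index.
Ordering the vertices suitably, we obtain a tree word whose bracket is the given tree, up to sign.
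So these trees lie in $J(k)$, and $\dim J(k)=\dim\h(k)+O(g^{k+1})$. By 3) of section 2, the term
$k=2d-1$ in (\ref{betti}) is $(2g)^{2d+1}/\bigl(2d(2d+1)\bigr)+O(g^{2d})$, and the terms with
smaller $k$ are $O(g^{2d})$. This proves (iv). \qed

\subsection{On the Relationship with [Ko]}

The upper bound in (\ref{old}) is also obtained by counting leaves of trees, and it is shown in
\cite{Ko} that $Q_{d,k}$ has no constituent with $k+2$ boxes for $k\ge2d$ in the stable range. The
latter is the part of Theorem \ref{B}(i) that concerns tree words. The new ingredient here is
Lemma \ref{order}. It shows that a bracket can be rewritten to begin with a tree on about half of
its vertices, however many cycles its graph has.

The inequality $k+|\lambda|\le4d$ is attained: $Q_{d,2d-1}=J(2d-1)$ contains trees with $2d+1$
distinct indices. It does not give the exact stopping degree, since for $d=3,4,5$ the bound $4d+1$
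is $13,17,21$, while the values computed in \cite{Ko} are $8,11,13$. Theorem \ref{B} shows that, in
large genus, $2<s(d)/d\le4+1/d$. Whether this ratio converges, and to what limit, remains open.

\end{document}
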